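\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Weak networks and smooth norms]{Networks for the weak topology and smooth norms on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Banach spaces are $\aleph_0$-spaces in the weak topology, a problem that goes back to results of Michael and Corson (1966). They are exactly the separable spaces with an equivalent weak Hadamard smooth norm, that is, a norm differentiable uniformly on weakly compact sets of directions. We then consider the dichotomy that every separable Banach space has either such a norm or an equivalent norm which is nowhere weak Hadamard differentiable. We prove that it holds if and only if every uncountable coanalytic set contains a Cantor set. In that case a certain dyadic tree of vectors is the only obstruction to being a weakly $\aleph_0$-space. We also construct a Schur subspace of $\ell_\infty$ which is not a weakly $\aleph$-space, answering a question of Gabriyelyan, K\c{a}kol, Kubi\'s and Marciszewski, and we show that a Fr\'echet space not containing $\ell_1$ is a weakly $\aleph$-space if and only if its strong dual is separable.
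\end{abstract}

\maketitle

\section{Introduction}

Networks measure how much of the structure of a metric space survives when a Banach space, or a more general locally convex space (lcs), is given its weak topology. A family $\Nn$ of subsets of a topological space is a \emph{$k$-network} if for each open set $U$, every compact subset of $U$ is covered by finitely many members of $\Nn$ contained in $U$. It is a \emph{network} if this holds for singletons. A regular space is \emph{cosmic} if it has a countable network, an \emph{$\aleph_0$-space} if it has a countable $k$-network \cite{Mich}, and an \emph{$\aleph$-space} if it has a $\sigma$-locally finite $k$-network \cite{OMe}. We call a lcs $E$ a \emph{weakly $\aleph_0$-space} or a \emph{weakly $\aleph$-space} if $E_w:=(E,\sigma(E,E'))$ has the corresponding property. Weakly $\aleph_0$ Banach spaces are separable, and for separable Banach spaces the two notions agree.

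By \cite{Mich}, a Banach space with separable dual is a weakly $\aleph_0$-space. The same paper contains Corson's theorem that $C(K)$ is a weakly $\aleph_0$-space exactly when the compact space $K$ is countable. Further examples are the separable Schur spaces and, by the work of Schl\"uchtermann and Wheeler \cite{SW1,SW2}, all separable strongly weakly compactly generated spaces, such as $L_1[0,1]$. If $E$ does not contain $\ell_1$, separability of the dual is also necessary \cite{BBK,GKKLP}. Gabriyelyan, K\c{a}kol, Kubi\'s and Marciszewski \cite{GKKM} extended this result and Corson's theorem to weakly $\aleph$-spaces and to certain Fr\'echet spaces. To our knowledge, no geometric criterion valid for all separable Banach spaces has been found. We show that smoothness provides one.

A real function $\phi$ on a Banach space $E$ is \emph{weak Hadamard differentiable} at $x$ if there is $f\in E'$ such that
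\[
\lim_{t\to0}\ \sup_{h\in K}\left|\frac{\phi(x+th)-\phi(x)}{t}-f(h)\right|=0
\]
for every weakly compact $K\subset E$. A norm is \emph{weak Hadamard smooth} if this holds at every $x\ne0$. We call $E$ a \emph{weak Hadamard Asplund space} if every continuous convex function on $E$ is weak Hadamard differentiable at all points of a dense $G_\delta$-set. Borwein and Fitzpatrick \cite{BF} found a weak Hadamard smooth renorming of $L_1[0,1]$; see also \cite{BFa}. Our main result is the following.

\begin{theorem}\label{tMain}
For a separable Banach space $E$ the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $E$ is a weakly $\aleph_0$-space;
\item[(ii)] $E$ admits an equivalent weak Hadamard smooth norm;
\item[(iii)] some nonzero continuous function on $E$ with bounded support is weak Hadamard differentiable everywhere;
\item[(iv)] the Mackey dual of $E$ is cosmic;
\item[(v)] the Mackey dual of $E$ is a continuous image of a Polish space.
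\end{enumerate}
If they hold, then $E$ is a weak Hadamard Asplund space.
\end{theorem}

The use of the Mackey dual in this context comes from \cite{SW2}. The new point is the equivalence of (i) with (ii) and (iii).

A separable Banach space without a Fr\'echet smooth renorming has an equivalent norm which is nowhere Fr\'echet differentiable (see \cite{DGZ}), and it contains a tree of the kind constructed by Stegall \cite{Ste}. So it is natural to look for an obstruction which is present in every separable space failing (i). Call a family $(x_s)_{s\in2^{<\omega}}$ in the unit ball $B_E$ a \emph{splitting tree} if there are $\eps>0$ and a weak$^*$ continuous map $\sigma\mapsto f_\sigma$ from $2^\omega$ into $B_{E'}$ such that, for every $\sigma\in2^\omega$,
\begin{enumerate}
\item[(T0)] $x_{\sigma|n}\to0$ weakly along $\{n:\sigma(n)=0\}$, if this set is infinite;
\item[(T1)] $f_\sigma(x_{\sigma|n})\ge\eps$ whenever $\sigma(n)=1$.
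\end{enumerate}
For example, the indicators of the sets $\{\sigma:\sigma\text{ extends }s^\frown1\}$ form a splitting tree in $C(2^\omega)$, with $f_\sigma=\delta_\sigma$. Whether this is the only obstruction depends on set theory, and we determine exactly how.

\begin{theorem}\label{tDich}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] every uncountable coanalytic subset of $2^\omega$ contains a Cantor set;
\item[(ii)] every separable Banach space either is a weakly $\aleph_0$-space or contains a splitting tree;
\item[(iii)] every separable Banach space admits either an equivalent weak Hadamard smooth norm or an equivalent norm which is nowhere weak Hadamard differentiable;
\item[(iv)] every separable weak Hadamard Asplund space admits an equivalent weak Hadamard smooth norm.
\end{enumerate}
\end{theorem}

The alternatives in (ii), and those in (iii), exclude each other in ZFC. Statement (i) fails under $V=L$, follows from the existence of a measurable cardinal, and is equiconsistent with the existence of an inaccessible cardinal (see \cite{Jech}). Hence the same is true of (iv), although its Fr\'echet and G\^ateaux versions are classical theorems of ZFC.

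We turn to nonseparable spaces. In \cite{GKKM} it is proved that $\ell_1(\mathbb R)$ is a weakly $\aleph$-space, and Question 4.9 there asks whether the same holds for every Schur space with weak$^*$ separable dual. Since closed subsets of an $\aleph$-space are $G_\delta$-sets, the next theorem gives a negative answer.

\begin{theorem}\label{tSchur}
There are a closed subspace $E$ of $\ell_\infty$ with the Schur property and a separable closed subspace of $E$ which is not a $G_\delta$-set in $E_w$.
\end{theorem}

Finally, we remove the density condition from \cite[Theorem 5.7]{GKKM}.

\begin{theorem}\label{tFre}
Let $E$ be a Fr\'echet space containing no copy of $\ell_1$. Then $E$ is a weakly $\aleph$-space if and only if it is a weakly $\aleph_0$-space, and this happens exactly when the strong dual of $E$ is separable.
\end{theorem}

We do not obtain a characterization of the nonseparable weakly $\aleph$-spaces which contain $\ell_1$.

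\section{Definitions and auxiliary facts}

All vector spaces are real. For a lcs $E$ we denote by $E'_\mu$ the dual with the seminorms $|f|_K:=\sup_{x\in K}|f(x)|$, where $K\subset E$ is weakly compact. If $E$ is a Fr\'echet space, this is the Mackey dual by Krein's theorem. A continuous convex function $\phi$ on a Banach space is locally Lipschitz, and its subdifferential $\partial\phi(x)$ is never empty. A \emph{tree} is a nonempty set $S$ of finite sequences closed under initial segments, and $[S]$ is the set of its infinite branches. The length of $s$ is $|s|$.

The first three lemmas are standard, and we include their short proofs.

\begin{lemma}\label{lMackey}
Let $E$ be a Banach space and let $f_k\to f$ weak$^*$ in $E'$. If $f_k(y_k)\to0$ for every weakly null sequence $(y_k)$, then $f_k\to f$ in $E'_\mu$.
\end{lemma}

\begin{proof}
Otherwise the Eberlein--\v Smulian theorem gives $\eps>0$, an infinite set $J$ and a sequence $(x_k)_{k\in J}$ converging weakly to some $x$, with $|(f_k-f)(x_k)|\ge\eps$. Put $y_k=x_k-x$ for $k\in J$ and $y_k=0$ otherwise. Along $J$ we get $(f_k-f)(x_k)=f_k(y_k)-f(y_k)+(f_k-f)(x)\to0$, a contradiction.
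\end{proof}

\begin{lemma}\label{lSmul}
Let $\phi$ be a continuous convex function on a Banach space $E$, and let $x\in E$.
\begin{enumerate}
\item[(i)] Let $f\in\partial\phi(x)$ and let $G$ be dense in a neighborhood of $x$. Suppose that for every weakly compact $K$ and $\eps>0$, each $y\in G$ close enough to $x$ has a subgradient $g$ with $|g-f|_K\le\eps$. Then $\phi$ is weak Hadamard differentiable at $x$.
\item[(ii)] Suppose that $\phi(y)=\max_{g\in D}g(y)$ for a weak$^*$ compact set $D\subset E'$, and that $\phi$ is weak Hadamard differentiable at $x$. If $f,f_k\in D$ and $f_k(x)\to f(x)=\phi(x)$, then $f_k\to f$ in $E'_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L$ be a Lipschitz constant of $\phi$ near $x$. For all small $t$, all $h\in K$ and all $y\in G$ near $x+th$ we have, with $g$ as in the hypothesis,
\[
0\le\phi(y)-\phi(x)-f(y-x)\le(g-f)(y-x)\le\eps|t|+2L\|y-x-th\|.
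\]
Now let $y\to x+th$.

(ii) As $f\in\partial\phi(x)$, the derivative at $x$ is $f$. The assertion follows from
\[
t(f_k-f)(h)\le\big(\phi(x+th)-\phi(x)-tf(h)\big)+\big(\phi(x)-f_k(x)\big),
\]
applied with small $t$ of both signs.
\end{proof}

\begin{lemma}\label{lTail}
Let $\|\cdot\|_d$, $d\in\omega$, be seminorms on a vector space such that $\|x\|=\sum_d2^{-d-1}\|x\|_d$ is a norm. Extend them by continuity to the completion $E$. Then the same formula holds on $E$, and every weakly null sequence $(x_k)$ in $E$ satisfies
\[
\lim_{m\to\infty}\ \sup_k\sum_{d>m}2^{-d-1}\|x_k\|_d=0.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $E$ embeds isometrically in the $\ell_1$-sum of the Banach spaces associated with the seminorms $2^{-d-1}\|\cdot\|_d$. If the second fails, there are $\delta>0$, indices $k_1<k_2<\dots$ and disjoint finite sets $I_j$ with $\sum_{d\in I_j}2^{-d-1}\|x_{k_j}\|_d>\delta$. For $d\in I_j$ choose a functional $f_d$ with $|f_d|\le\|\cdot\|_d$ and $f_d(x_{k_j})=\|x_{k_j}\|_d$, and put $f_d=0$ for the other $d$. The operator $x\mapsto(2^{-d-1}f_d(x))_d$ maps $(x_{k_j})$ to a weakly null sequence in $\ell_1$ with norms greater than $\delta$. This contradicts the Schur property of $\ell_1$.
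\end{proof}

We write $P(Y)$ for the space of Borel probability measures on a Polish space $Y$, with the topology of weak convergence. Items (a)--(e) below can be found in \cite{Kec}, and (f) is Skorokhod's theorem \cite[Theorem 6.7]{Bil}.

\begin{fact}\label{fDST}
Let $Y$ and $Y_1$ be Polish spaces.
\begin{enumerate}
\item[(a)] Coanalytic subsets of $Y$ have the Baire property and are universally measurable. Uncountable analytic sets contain Cantor sets.
\item[(b)] Let $R\subset Y\times Y_1$ be Borel. If all sections $R_y$ are countable, then $R$ is a countable union of graphs of Borel maps with Borel domains. If all $R_y$ are nonempty and compact, then $R$ contains the graph of a Borel map $Y\to Y_1$.
\item[(c)] A Borel map $Y\to Y_1$ has a continuous restriction to a dense $G_\delta$-set.
\item[(d)] Declaring countably many closed subsets of $Y$ open produces a Polish topology with the same Borel sets.
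\item[(e)] The space $P(Y)$ is Polish, it is compact if $Y$ is, and its Borel sets depend only on those of $Y$. If $A\subset Y_1\times Y$ is Borel, then $(y,\lambda)\mapsto\lambda(A_y)$ is a Borel function on $Y_1\times P(Y)$.
\item[(f)] If $\lambda_k\to\lambda$ in $P(Y)$, then on some probability space there are random elements $z_k,z$ of $Y$ with laws $\lambda_k,\lambda$ such that $z_k\to z$ almost surely.
\end{enumerate}
\end{fact}

An \emph{open graph} on a space $Z$ is a symmetric irreflexive relation which is open in $Z^2$. A set is \emph{independent} if no two of its points are adjacent.

\begin{theorem}[Feng \cite{Feng}]\label{tFeng}
Assume statement {\rm(i)} of Theorem \ref{tDich}, and let $Z$ be a coanalytic subset of a Polish space carrying an open graph. Then either $Z$ is a countable union of independent sets, or $Z$ contains a Cantor set in which any two distinct points are adjacent.
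\end{theorem}

Feng works with sets of reals. The formulation above follows because every Polish space is a continuous injective image of a closed subset of $\omega^\omega$.

\section{Proof of Theorem \ref{tMain}}

We begin with a version of the duality studied in \cite{SW2}.

\begin{proposition}\label{pDual}
A lcs $E$ is a weakly $\aleph_0$-space if and only if $E'_\mu$ is cosmic.
\end{proposition}

\begin{proof}
If $X$ is an $\aleph_0$-space, so is the space $C_c(X)$ of continuous real functions with the compact-open topology \cite{Mich}. As $E'_\mu$ is a subspace of $C_c(E_w)$, the condition is necessary.

Conversely, let $\PP$ be a countable network in $E'_\mu$. We claim that the finite intersections of the sets
\[
H(P,r):=\{y\in E: g(y)\le r\text{ for all }g\in P\},\qquad P\in\PP,\ r\in\mathbb Q,
\]
form a $k$-network in $E_w$. Let $K$ be a compact subset of an open set $U\subset E_w$, and let $x\in K$. Choose $f_1,\dots,f_n\in E'$ and rationals $a_i,r_i$ such that $f_i(x)<a_i<r_i$ and $\bigcap_i\{f_i\le r_i\}\subset U$. Then $K_x:=K\cap\bigcap_i\{f_i\le a_i\}$ is a compact neighborhood of $x$ in $K$. The set $\{g:\max_{K_x}g<r_i\}$ is open in $E'_\mu$ and contains $f_i$, so it contains some $P_i\in\PP$ with $f_i\in P_i$. Thus $K_x\subset\bigcap_iH(P_i,r_i)\subset U$. Finitely many of the sets $K_x$ cover $K$, which proves the claim.
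\end{proof}

The renorming below uses the familiar method of summing squares of convex functions, and the treatment of (iii) adapts the usual application of Ekeland's principle to smooth bump functions; see \cite{DGZ,Raja}.

\begin{proof}[Proof of Theorem \ref{tMain}]
The equivalence (i)$\Leftrightarrow$(iv) is Proposition \ref{pDual}, and (v)$\Rightarrow$(iv) is clear. For (ii)$\Rightarrow$(iii), compose the norm with a $C^1$ function which equals $1$ near $0$ and vanishes on $[1,\infty)$.

Note that the basic neighborhoods $\{g:|g-f|_K\le\eps\}$ in $E'_\mu$ are convex and weak$^*$ closed. So, if $\PP$ is a network in $E'_\mu$, the weak$^*$ closed convex hulls of the sets $P\cap mB_{E'}$, where $P\in\PP$ and $m\in\omega$, also form a network. Under (iv) we may therefore fix a network $(P_k)$ in $E'_\mu$ consisting of nonempty weak$^*$ compact convex sets.

(iv)$\Rightarrow$(v). Add the sets $P_k\cap B_{E'}$ to the weak$^*$ topology of $B_{E'}$. The resulting topology is Polish and finer than the Mackey topology. It remains to note that $E'=\bigcup_mmB_{E'}$.

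(iv)$\Rightarrow$(ii). Let $d_k(f)$ be the norm distance from $f$ to $P_k$. The function $d_k$ is convex and $1$-Lipschitz. It is weak$^*$ lower semicontinuous, because $\{d_k\le r\}=P_k+rB_{E'}$ for $r\ge0$. Choose $c_k>0$ with $\sum_kc_k(1+d_k(0))^2\le1/4$, and put
\[
\Phi(f):=\|f\|^2+\sum_kc_k\big(d_k(f)^2+d_k(-f)^2\big).
\]
Then $\Phi$ is even, convex, weak$^*$ lower semicontinuous and Lipschitz on bounded sets, and $\Phi(0)\le1/2$. Hence $D:=\{\Phi\le1\}$ is a weak$^*$ compact absolutely convex norm neighborhood of zero, and $N(x):=\max_{f\in D}f(x)$ is an equivalent norm on $E$.

Let $x\ne0$, and let $f,f_n\in D$ satisfy $f_n(x)\to f(x)=N(x)$. We show that $f_n\to f$ in $E'_\mu$. Put $h_n=(f+f_n)/2$. Then $\Phi(h_n)\to1$. Indeed, otherwise there would be $\eta>0$ with $(1+\eta)h_n\in D$ for infinitely many $n$, and so $(1+\eta)N(x)\le N(x)$. As every summand of $\Phi$ is convex, for each $k$ we obtain
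\[
\frac{c_k}{4}\big(d_k(f_n)-d_k(f)\big)^2\le\frac{\Phi(f)+\Phi(f_n)}2-\Phi(h_n)\le1-\Phi(h_n)\longrightarrow0.
\]
Given a weakly compact set $K$ and $\eps>0$, choose $k$ with $f\in P_k\subset\{g:|g-f|_K\le\eps\}$. Then $d_k(f_n)\to0$. Since $K$ is bounded, $\limsup_n|f_n-f|_K\le\eps$, as required.

If now $y_n\to x$ and $f_n\in D$ satisfies $f_n(y_n)=N(y_n)$, then $f_n\in\partial N(y_n)$ and $f_n(x)\to N(x)$. So $f_n\to f$ in $E'_\mu$, and Lemma \ref{lSmul}(i) shows that $N$ is weak Hadamard differentiable at $x$.

(iii)$\Rightarrow$(iv). Let $b$ be a function as in (iii). Put $\phi=b^{-2}$, with the value $+\infty$ where $b=0$. Then $\phi$ is lower semicontinuous, it is finite on a nonempty bounded open set, and it is weak Hadamard differentiable on that set. Consider the countably many sets
\[
P(z,t,c,m):=\{g\in mB_{E'}: g(y-z)\le\phi(y)+c\text{ whenever }\|y-z\|\le2t\},
\]
where $z$ belongs to a fixed countable dense subset of $E$, the numbers $t>0$ and $c$ are rational, and $m\in\omega$. We show that they form a network in $E'_\mu$.

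Fix $f\in E'$, an integer $m\ge\|f\|$, a symmetric weakly compact set $K\subset B_E$ and $\eps>0$. The function $\phi-f$ is bounded below. By Ekeland's variational principle there is $x$ with $\phi(x)<\infty$ and
\[
f(y-x)\le\phi(y)-\phi(x)+\eps\|y-x\|\qquad(y\in E).
\]
Let $f_0$ be the derivative of $\phi$ at $x$. Choose $t$ such that
\[
\phi(x+th)\le\phi(x)+tf_0(h)+\eps t\qquad(h\in K).
\]
Next choose $z$ and $c$ with $\|z-x\|\le t$, $m\|z-x\|\le\eps t$ and $4\eps t\le c+\phi(x)\le5\eps t$, and set $P=P(z,t,c,m)$. If $\|y-z\|\le2t$, then $\|y-x\|\le3t$, and so
\[
f(y-z)\le\phi(y)-\phi(x)+4\eps t\le\phi(y)+c.
\]
Thus $f\in P$. If $g\in P$ and $h\in K$, then the choice $y=x+th$ gives
\[
tg(h)\le g(y-z)+\eps t\le\phi(y)+c+\eps t\le tf_0(h)+7\eps t.
\]
By symmetry $|g-f_0|_K\le7\eps$. Hence $|g-f|_K\le14\eps$ for all $g\in P$, and (iv) follows.

It remains to prove the last assertion. Let $\phi$ be a continuous convex function on $E$. The sets $F_k:=\{x:\partial\phi(x)\cap P_k\ne\emptyset\}$ are closed, since the $P_k$ are weak$^*$ compact. So the points lying on the boundary of no $F_k$ form a dense $G_\delta$-set. Let $x$ be such a point and let $f\in\partial\phi(x)$. Given $K$ and $\eps$, take $k$ with $f\in P_k\subset\{g:|g-f|_K\le\eps\}$. Then $x$ is an interior point of $F_k$, and Lemma \ref{lSmul}(i) applies.
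\end{proof}

\section{Splitting trees}

\begin{proposition}\label{pRough}
A Banach space containing a splitting tree admits an equivalent norm which is nowhere weak Hadamard differentiable. In particular, it is not a weakly $\aleph_0$-space.
\end{proposition}

\begin{proof}
Let $x_s$, $f_\sigma$ and $\eps$ be as in the definition. Write $\bar\sigma=1-\sigma$. For a parameter $a\in(0,\eps/2)$ put $g_\sigma=f_\sigma+af_{\bar\sigma}$. We first choose $a$ so that every $\sigma$ is the limit of a sequence $(\sigma^k)$ with $g_{\sigma^k}\not\to g_\sigma$ in $E'_\mu$.

Suppose that $\sigma$ has infinitely many zeros, at the places $n_1<n_2<\dots$. Let $\sigma^k$ be obtained from $\sigma$ by changing the digit at $n_k$ to $1$. The sequence $y_k=x_{\sigma|n_k}$ is weakly null by (T0), and (T1) gives
\begin{equation}\label{eJump}
\liminf_k\,(f_{\sigma^k}-f_\sigma)(y_k)\ge\eps.
\end{equation}
Hence $\liminf_k(g_{\sigma^k}-g_\sigma)(y_k)\ge\eps-2a>0$, so every $a$ works for this $\sigma$.

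Only countably many $\sigma$ remain. For each of them $\tau=\bar\sigma$ has infinitely many zeros, and we put $\sigma^k=1-\tau^k$. If $g_{\sigma^k}\to g_\sigma$ in $E'_\mu$ for two values of $a$, subtraction gives $f_{\tau^k}\to f_\tau$ in $E'_\mu$, contrary to \eqref{eJump} for $\tau$. So all but countably many values of $a$ are suitable. Fix one.

The set $\{g_\sigma:\sigma\in2^\omega\}$ is weak$^*$ compact. Let $\phi(x)=\max_\sigma g_\sigma(x)$. Given $x$, take $\sigma$ with $g_\sigma(x)=\phi(x)$. Then $g_{\sigma^k}(x)\to\phi(x)$, so $\phi$ is not weak Hadamard differentiable at $x$ by Lemma \ref{lSmul}(ii).

If a finite sum of continuous convex functions is weak Hadamard differentiable at a point, so is each summand, because the remainders taken with respect to subgradients are nonnegative. Therefore $\|x\|+\phi(x)+\phi(-x)$ is the required norm. The last assertion follows from Theorem \ref{tMain}.
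\end{proof}

The idea of testing for a countable network by an open graph is due to Gruenhage \cite{Gru} and Todor\v cevi\'c \cite{Tod}. The pattern of zeros and ones in (T0) and (T1) is that of the dyadic gaps in \cite{AT}.

\begin{proposition}\label{pTree}
Assume statement {\rm(i)} of Theorem \ref{tDich}. Then every separable Banach space $E$ which is not a weakly $\aleph_0$-space contains a splitting tree.
\end{proposition}

\begin{proof}
Give $B_{E'}$ the weak$^*$ topology and $B_E$ the norm topology. Let $Z$ be the set of points $z=(f^z,(x^z_n)_n)$ of the Polish space $B_{E'}\times B_E^\omega$ for which $(x^z_n)_n$ is weakly null. The relation $g(x_n)\to0$ is Borel in $(g,(x_n)_n)$, so $Z$ is coanalytic. Put
\[
\Delta_n(z,z'):=\max\big\{|(f^z-f^{z'})(x^z_n)|,\ |(f^z-f^{z'})(x^{z'}_n)|\big\}.
\]
Call $z$ and $z'$ \emph{$\eps$-adjacent} if $\Delta_n(z,z')>2\eps$ for some $n$. Each $\Delta_n$ is continuous, so this is an open graph on $Z$.

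\emph{Step 1. For some $\eps>0$ the set $Z$ is not a countable union of independent sets.} Otherwise fix such a cover for each $\eps=1/m$. Let $\PP$ be the countable family of finite intersections of the projections to $B_{E'}$ of members of these covers. Given $f\in B_{E'}$, choose a decreasing sequence $(P_k)$ in $\PP$ such that $f\in P_k$ and every member of $\PP$ containing $f$ contains some $P_k$. Let $g_k\in P_k$ be arbitrary.

Let $(x_n)$ be weakly null in $B_E$. For each $m$, the point $(f,(x_n)_n)$ lies in a member of the $m$-th cover, and $g_k$ lies in the projection of this member for large $k$. By independence, $\sup_n|(g_k-f)(x_n)|\le2/m$ for these $k$. In particular $g_k(x_k)\to0$. Using the sequences $(x,0,0,\dots)$ we also get $g_k\to f$ weak$^*$. By Lemma \ref{lMackey}, $g_k\to f$ in $E'_\mu$.

It follows that every Mackey neighborhood of $f$ contains some $P_k$. So $\PP$ is a network for the Mackey topology on $B_{E'}$, and $E'_\mu$ is cosmic. This contradicts Proposition \ref{pDual}.

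\emph{Step 2. Construction of the tree.} By Theorem \ref{tFeng} there is a Cantor set $Q\subset Z$ whose points are pairwise $\eps$-adjacent. The closed sets
\[
\{z\in Q:|f^z(x^z_n)|\le\eps\text{ for all }n\ge m\},\qquad m\in\omega,
\]
cover $Q$. Fix $m$ for which this set contains a nonempty clopen subset $Q_\emptyset$ of $Q$.

Suppose that a nonempty clopen set $Q_s\subset Q_\emptyset$ has been defined. Take distinct $z,z'\in Q_s$ so close that $\Delta_n(z,z')\le2\eps$ for all $n<m+|s|$. After interchanging $z$ and $z'$ if necessary, we find $n_s\ge m+|s|$ with $|(f^z-f^{z'})(x^z_{n_s})|>2\eps$. Then $|f^{z'}(x^z_{n_s})|>\eps$. Put $x_s=\theta_sx^z_{n_s}$, where the sign $\theta_s$ is chosen so that $f^{z'}(x_s)>\eps$. Choose clopen neighborhoods $Q_{s^\frown0}$ of $z$ and $Q_{s^\frown1}$ of $z'$ in $Q_s$, of diameter less than $2^{-|s|}$, such that
\[
\|x_s-\theta_sx^v_{n_s}\|<2^{-|s|}\quad(v\in Q_{s^\frown0}),\qquad f^v(x_s)>\eps\quad(v\in Q_{s^\frown1}).
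\]
For $\sigma\in2^\omega$ let $v(\sigma)$ be the point of $\bigcap_nQ_{\sigma|n}$, and put $f_\sigma=f^{v(\sigma)}$. This map is continuous. The first displayed inequality gives (T0), since $n_s\ge|s|$, and the second gives (T1).
\end{proof}

\section{The spaces $E_C$ and the proof of Theorem \ref{tDich}}

In this section we prove the following result in ZFC.

\begin{theorem}\label{tEC}
For every coanalytic set $C\subset2^\omega$ there is a Banach space $E_C$ with an unconditional basis such that
\begin{enumerate}
\item[(i)] $E_C$ is a weakly $\aleph_0$-space if and only if $C$ is countable;
\item[(ii)] if $C$ contains no Cantor set, then $E_C$ is a weak Hadamard Asplund space.
\end{enumerate}
\end{theorem}

Coanalytic sets were coded in the weakly compact sets of spaces with unconditional bases by Avil\'es, Plebanek and Rodr\'iguez \cite{APR}, whose Tukey classification also depends on additional axioms. For (ii) we have to control all weakly null sequences, which we do by an iterated construction.

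Fix $C$. There is a set $U\subset\bigcup_k(2^k\times\omega^k)$, closed under restrictions, such that $\tau\notin C$ if and only if some $\beta\in\omega^\omega$ satisfies $(\tau|k,\beta|k)\in U$ for all $k$. Let $W$ be the set of pairs $(\tau,M)$, where $\tau\in2^\omega$ and $M\subset\omega$, with the following property: whenever $k\ge1$ and $n_0<\dots<n_{k-1}$ are the first $k$ elements of $M$, there is $w\in\omega^k$ with $(\tau|k,w)\in U$ and $w(i)\le n_i$ for all $i<k$. We identify sets with their indicators and use product topologies. Then
\begin{enumerate}
\item[(W1)] $W$ is compact and contains all pairs $(\tau,\emptyset)$;
\item[(W2)] if $(\tau,M)\in W$ and $M$ is infinite, then $\tau\notin C$;
\item[(W3)] if $\tau\notin C$, then every infinite subset of $\omega$ contains an infinite $M$ with $(\tau,M)\in W$.
\end{enumerate}
Indeed, a failure of the defining property is witnessed by finitely many coordinates, (W2) follows from K\"onig's lemma, and in (W3) it suffices to choose $n_i\ge\beta(i)$.

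Given $(\tau,M)\in W$ and trees $T_n\subset2^{<\omega}$, $n\in\omega$, let $S(\tau,M,(T_n))$ consist of the finite initial segments of $\tau$ and of all $t\in2^{<\omega}$ such that $M\cap[0,|t|]\ne\emptyset$ and
\[
t\in T_n,\quad t|n=\tau|n,\qquad\text{where }n=\max(M\cap[0,|t|]).
\]
This is again a tree. In words, for each $n\in M$ we attach to $\tau|n$ the part of $T_n$ above this node, cut off before the next level belonging to $M$. Let $\FF_0$ consist of the trees $\{\tau|n:n\in\omega\}$, $\tau\in2^\omega$, and let
\[
\FF_{d+1}:=\{S(\tau,M,(T_n)):(\tau,M)\in W,\ T_n\in\FF_d\text{ for all }n\}.
\]
Say that $S$ is \emph{$n$-bare at $\sigma$} if every node of $S$ extending $\sigma|n$ is an initial segment of $\sigma$. This is a closed condition on $S$, and it persists when $n$ increases.

\begin{lemma}\label{lFam}
Each $\FF_d$ is compact. Every $S\in\FF_d$ has at most $d+1$ infinite branches, and for every $\sigma\in C$ it is $n$-bare at $\sigma$ for some $n$.
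\end{lemma}

\begin{proof}
This is clear for $d=0$. The family $\FF_{d+1}$ is a continuous image of $W\times\FF_d^\omega$. Let $S=S(\tau,M,(T_n))\in\FF_{d+1}$. If $M$ is infinite, then $[S]=\{\tau\}$, because $\tau|n$ is the only node of $S$ of length $n\in M$. By (W2), every $\sigma\in C$ then has an initial segment outside $S$. If $M$ is finite and nonempty, all but finitely many nodes of $S$ lie on $\tau$ or in $T_{\max M}$, and the inductive hypothesis applies. If $M=\emptyset$, then $S\in\FF_0$.
\end{proof}

Let $E=E_C$ be the completion of $c_{00}(2^{<\omega})$ under the norm
\[
\|x\|:=\sum_{d=0}^\infty2^{-d-1}\|x\|_d,\qquad\|x\|_d:=\max_{S\in\FF_d}\sum_{t\in S}|x(t)|.
\]
The unit vectors $e_t$ form a normalized unconditional basis. For $S\in\FF_d$, restriction to $S$ is a bounded operator from $E$ to $\ell_1(S)$. By the Schur property of $\ell_1$,
\begin{equation}\label{eSchur}
\sum_{t\in S}|x_k(t)|\to0\quad\text{whenever $S\in\textstyle\bigcup_d\FF_d$ and $(x_k)$ is weakly null.}
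\end{equation}
The next lemma allows $S$ to vary with $k$.

\begin{lemma}\label{lKey}
Let $S_k\to S$ in $\FF_d$. Suppose that for every $\sigma\in[S]\cap C$ there is $n$ such that all but finitely many $S_k$ are $n$-bare at $\sigma$. Then $\sum_{t\in S_k}|x_k(t)|\to0$ for every weakly null sequence $(x_k)$ in $E$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eSchur}, after passing to a subsequence we have $\sum_{t\in S_k\setminus S}|x_k(t)|>(d+1)\delta$ for some $\delta>0$ and all $k$.

Fix $n$. By K\"onig's lemma there is $m\ge n$ such that every node of $S$ of length $m$ extends $\sigma|n$ for some $\sigma\in[S]$. For large $k$ the trees $S_k$ and $S$ agree up to level $m$, so every node of $S_k\setminus S$ also extends one of these nodes $\sigma|n$. There are at most $d+1$ of them. Passing to a subsequence again, we find a single $\sigma\in[S]$, integers $n_1<n_2<\dots$ and finite sets $A_k\subset S_k\setminus S$ of nodes extending $\sigma|n_k$ such that
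\[
\sum_{t\in A_k}|x_k(t)|>\delta.
\]
The set $A_k$ is nonempty and contains no initial segment of $\sigma$. So $S_k$ is not $n_k$-bare at $\sigma$, and the hypothesis gives $\sigma\notin C$.

Along a further subsequence all nodes of $A_k$ are shorter than $n_{k+1}$. By (W3) we may also assume that $(\sigma,M)\in W$, where $M=\{n_k:k\ge1\}$. Put $T_{n_k}=S_k$, and $T_n=S$ for $n\notin M$. The tree $S(\sigma,M,(T_n))\in\FF_{d+1}$ contains every $A_k$, which contradicts \eqref{eSchur}.
\end{proof}

We now parametrize the dual ball. Consider the compact metrizable space $\Lambda:=[-1,1]^{2^{<\omega}}\times\prod_d\FF_d$. For $z=(a,(S_d(z))_d)\in\Lambda$ and $\lambda\in P(\Lambda)$ put
\[
g_z(x):=\sum_d2^{-d-1}\sum_{t\in S_d(z)}a(t)x(t),\qquad g_\lambda(x):=\int_\Lambda g_z(x)\,d\lambda(z).
\]
The map $z\mapsto g_z$ is weak$^*$ continuous and $\|x\|=\max_zg_z(x)$. By the Hahn--Banach theorem, the weak$^*$ compact convex set $\{g_\lambda:\lambda\in P(\Lambda)\}$ equals $B_{E'}$.

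Write $[z]:=\bigcup_d[S_d(z)]$. This set is countable, and the relation $\sigma\in[z]$ is Borel. For a countable set $C_0\subset C$, let $\Lambda(C_0)$ be the Polish space obtained from $\Lambda$ by declaring open the closed sets
\[
\{z:S_d(z)\text{ is $n$-bare at }\sigma\},\qquad d,n\in\omega,\ \sigma\in C_0.
\]

\begin{lemma}\label{lMeas}
Suppose that $\lambda_k\to\lambda$ in $P(\Lambda(C_0))$ and that $[z]\cap C\subset C_0$ for $\lambda$-almost all $z$. Then $g_{\lambda_k}\to g_\lambda$ in $E'_\mu$.
\end{lemma}

\begin{proof}
Clearly $g_{\lambda_k}\to g_\lambda$ weak$^*$. Let $(x_k)$ be weakly null. Take random elements $z_k\to z$ of $\Lambda(C_0)$ as in Fact \ref{fDST}(f). By Lemma \ref{lFam} and the definition of $\Lambda(C_0)$, almost surely each of the sequences $S_d(z_k)\to S_d(z)$ satisfies the hypothesis of Lemma \ref{lKey}. That lemma and Lemma \ref{lTail} give $g_{z_k}(x_k)\to0$ almost surely. By bounded convergence $g_{\lambda_k}(x_k)\to0$, and Lemma \ref{lMackey} applies.
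\end{proof}

\begin{lemma}\label{lThin}
Assume that $C$ contains no Cantor set. Let $Y$ be a Polish space, and let ``negligible'' mean either meager or null for a fixed measure in $P(Y)$. If $R\subset Y\times2^\omega$ is Borel with countable sections $R_y$, then there is a countable $C_0\subset C$ such that $R_y\cap C\subset C_0$ for all $y$ outside a negligible set.
\end{lemma}

\begin{proof}
By Fact \ref{fDST}(b) we may assume that $R$ is the graph of a Borel map $h$ with Borel domain. The coanalytic set $h^{-1}(C)$ is the union of a Borel set $A$ and a negligible set. The set $C_0=h(A)$ is an analytic subset of $C$, so it is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tEC}]
(i) If $C$ is countable, Lemma \ref{lMeas} shows that $B_{E'}$ with the Mackey topology is a continuous image of $P(\Lambda(C))$. So $E'_\mu$ is cosmic.

For the converse, let $\sigma\in C$ and put $t_n=(\sigma|n)^\frown(1-\sigma(n))$. By Lemma \ref{lFam}, each $S\in\FF_d$ contains only finitely many $t_n$. Thus $g_z(e_{t_n})\to0$ for all $z$, and hence $g_\lambda(e_{t_n})\to0$ for all $\lambda$. So $K_\sigma:=\{e_{t_n}:n\in\omega\}\cup\{0\}$ is weakly compact. The bounded functionals $f_\tau(x):=\sum_nx(\tau|n)$ satisfy $|f_\tau-f_\sigma|_{K_\sigma}=1$ for all $\tau\ne\sigma$. Therefore $\{f_\sigma:\sigma\in C\}$ is discrete in $E'_\mu$. If $E'_\mu$ is cosmic, then $C$ must be countable. Now apply Proposition \ref{pDual}.

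(ii) Let $\phi$ be a continuous convex function on $E$. The space $E$ is covered by countably many open balls on which $\phi$ is Lipschitz. It suffices to prove differentiability on a residual subset of one such ball $V$. After scaling, $\partial\phi(u)\subset B_{E'}$ for $u\in V$. The set
\[
\{(u,\lambda)\in V\times P(\Lambda):g_\lambda\in\partial\phi(u)\}
\]
is closed and has nonempty compact sections. So there is a Borel map $u\mapsto\lambda_u$ with $g_{\lambda_u}\in\partial\phi(u)$. By Fact \ref{fDST}(e), the set
\[
R:=\{(u,\sigma)\in V\times2^\omega:\lambda_u(\{z:\sigma\in[z]\})>0\}
\]
is Borel. Its sections are countable. Indeed, the relation $\sigma\in[z]$ is a countable union of graphs of partial Borel maps $h_j$ on $\Lambda$, and each point of $R_u$ is an atom of the image of $\lambda_u$ under some $h_j$.

Lemma \ref{lThin}, applied to category, gives a countable $C_0\subset C$ and a residual set $G_0\subset V$ such that $R_u\cap C\subset C_0$ for $u\in G_0$. Fix $u\in G_0$. The same lemma, applied to the measure $\lambda_u$ and the relation $\sigma\in[z]$, gives a countable $C_1\subset C$ with $[z]\cap C\subset C_1$ almost everywhere. Each point of $C_1\setminus R_u$ belongs to $[z]$ with probability zero. Hence
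\[
[z]\cap C\subset C_0\quad\text{for $\lambda_u$-almost all }z.
\]

By Fact \ref{fDST}(d,e), the map $u\mapsto\lambda_u$ is also Borel as a map into $P(\Lambda(C_0))$. So its restriction to some dense $G_\delta$-subset $G\subset G_0$ of $V$ is continuous. By Lemma \ref{lMeas}, the map $u\mapsto g_{\lambda_u}$ is continuous from $G$ to $E'_\mu$. Lemma \ref{lSmul}(i) now shows that $\phi$ is weak Hadamard differentiable at every point of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tDich}]
The implication (i)$\Rightarrow$(ii) is Proposition \ref{pTree}. Next, (ii)$\Rightarrow$(iii) follows from Theorem \ref{tMain} and Proposition \ref{pRough}, and (iii)$\Rightarrow$(iv) is immediate. If (i) fails, take an uncountable coanalytic set $C$ containing no Cantor set. By Theorems \ref{tEC} and \ref{tMain}, the space $E_C$ is a counterexample to (iv).
\end{proof}

\begin{remark}
Let $C$ be the largest $\Pi^1_1$ set without a perfect subset. It is given by a recursive tree $U$, and it is countable exactly when $\omega_1^L<\omega_1$ (see \cite{Kec2}). So there is one explicitly defined Banach space with an unconditional basis for which being a weakly $\aleph_0$-space is independent of ZFC. This independence needs no large cardinals.
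\end{remark}

\section{A Schur space which is not an $\aleph$-space in the weak topology}

Here we prove Theorem \ref{tSchur}. Related questions on weak $F_\sigma$-sets in spaces $C(K)$ are studied in \cite{MP}.

Let $\Gamma=\omega^{<\omega}\cup\omega^\omega$. Partition $\omega$ into sets $J_1,J_2,\dots$ with $|J_m|=m$, and call the sets $\{s^\frown j:j\in J_m\}$, where $s\in\omega^{<\omega}$, \emph{blocks}. Let $\Ss_d$ be the family of trees $S\subset\omega^{<\omega}$ which meet every block in at most $2^d$ points.

For a tree $S$ and $\gamma\in\Gamma$, let $r_S(\gamma)\in\Gamma$ be the union of the finite initial segments of $\gamma$ that belong to $S$. Let $R_S$ be the norm-one operator on $\ell_1(\Gamma)$ with $R_Se_\gamma=e_{r_S(\gamma)}$. If $S\subset S'$, then $R_S=R_SR_{S'}$, and so
\begin{equation}\label{eMono}
\|R_Sx\|_{\ell_1}\le\|R_{S'}x\|_{\ell_1}.
\end{equation}
For $x\in c_{00}(\Gamma)$ put
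\[
\|x\|_d:=\sup_{S\in\Ss_d}\|R_Sx\|_{\ell_1},\qquad\|x\|:=\sum_{d=0}^\infty2^{-d-1}\|x\|_d.
\]
This is a norm, since the tree generated by the support of a nonzero $x$ belongs to some $\Ss_d$ and satisfies $R_Sx=x$. Let $E$ be the completion. The operators $R_S$, $S\in\bigcup_d\Ss_d$, extend to bounded operators $E\to\ell_1(\Gamma)$ which still satisfy \eqref{eMono}.

\begin{proof}[Proof of Theorem \ref{tSchur}]
\emph{Step 1. The space $E$ embeds isometrically in $\ell_\infty$.} Let $0\ne x\in c_{00}(\Gamma)$ and $S\in\Ss_d$. Let $S_n$ be the finite tree of those nodes of $S$ which have length at most $n$ and are initial segments of points of $\operatorname{supp}x$. On $\operatorname{supp}x$, the map $r_{S_n}$ is $r_S$ followed by truncation at $n$. For large $n$ this truncation is injective on $r_S(\operatorname{supp}x)$, so $\|R_{S_n}x\|_{\ell_1}=\|R_Sx\|_{\ell_1}$.

Thus finite trees suffice in the definition of $\|x\|_d$, and by density this is true for all $x\in E$. There are countably many finite trees, and the corresponding operators have finite rank. Hence the norm of $E$ is the supremum of countably many functionals.

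\emph{Step 2. The space $E$ has the Schur property.} Let $(x_k)$ be weakly null. By Lemma \ref{lTail} it is enough to show that $\|x_k\|_d\to0$ for each $d$. Otherwise, along a subsequence, there are $\delta>0$ and finite trees $S_k\in\Ss_d$ with $\|R_{S_k}x_k\|_{\ell_1}>\delta$. We may assume that $S_k$ converges pointwise to some $S\in\Ss_d$. Since the blocks and the $S_k$ are finite, we may also assume that $S_k$ agrees with $S$ on every block which meets an earlier $S_j$.

Put $S'=\bigcup_kS_k$. If $S_k$ is the first of these trees to meet a block $B$, then $S'\cap B\subset(S_k\cup S)\cap B$. So $S'\in\Ss_{d+1}$. The sequence $(R_{S'}x_k)$ is weakly null in $\ell_1(\Gamma)$, and its norms exceed $\delta$ by \eqref{eMono}. This is impossible.

\emph{Step 3. The subspace $Y:=\overline{\operatorname{span}}\{e_s:s\in\omega^{<\omega}\}$ is not a $G_\delta$-set in $E_w$.} Let $\sigma\in\omega^\omega$ and $S=\{\sigma|n:n\in\omega\}$. The functional $x\mapsto(R_Sx)(\sigma)$ vanishes on $Y$ and equals $1$ at $e_\sigma$. So $e_\sigma\notin Y$.

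Suppose that $E\setminus Y$ is a countable union of weakly closed sets. By the Baire theorem in $\omega^\omega$, one of them, say $F$, has the property that $\{\sigma:e_\sigma\in F\}$ is dense among the extensions of some $s\in\omega^{<\omega}$. For every $j$ choose $\sigma_j$ extending $s^\frown j$ with $e_{\sigma_j}\in F$, and put $y_j=e_{\sigma_j}-e_s$. We have $R_Sy_j=0$ unless $s^\frown j\in S$. Hence, for all signs $\theta_j$,
\[
\frac1m\Big\|\sum_{j\in J_m}\theta_jy_j\Big\|\le\sum_d2^{-d}\min\{1,2^d/m\}=:\eta_m,
\]
and $\eta_m\to0$. So $\frac1m\sum_{j\in J_m}|f(y_j)|\le\eta_m\|f\|$ for every $f\in E'$. Given $f_1,\dots,f_n\in E'$, we can therefore find $j\in J_m$ with $\sum_i|f_i(y_j)|\le\eta_m\sum_i\|f_i\|$. This shows that $e_s$ lies in the weak closure of $\{e_{\sigma_j}:j\in\omega\}$. Thus $e_s\in F\cap Y$, a contradiction.
\end{proof}

\section{An application to Fr\'echet spaces}

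If a Fr\'echet space contains no copy of $\ell_1$, every bounded sequence in it has a weakly Cauchy subsequence. This known fact follows by applying Rosenthal's theorem to each member of a defining sequence of seminorms and diagonalizing.

\begin{proof}[Proof of Theorem \ref{tFre}]
A Fr\'echet space with separable strong dual is a weakly $\aleph_0$-space by \cite{GKKLP}, see \cite[Proposition 5.2(i)]{GKKM}, and hence a weakly $\aleph$-space. Assume conversely that $E$ is a weakly $\aleph$-space.

\emph{Step 1. The space $E$ is separable.} By regularity, $E_w$ has a $\sigma$-locally finite $k$-network of closed sets. Let $\Nn$ be the countable family of its members containing $0$. For every weakly null sequence and every weak neighborhood $V$ of $0$, some $N\in\Nn$ lies in $V$ and contains infinitely many terms of the sequence.

Suppose that $E$ is not separable. By the Hahn--Banach theorem there are $x_\alpha\in E$ and $h_\alpha\in E'$, $\alpha<\omega_1$, with $h_\alpha(x_\alpha)=1$ and $h_\alpha(x_\beta)=0$ for $\beta<\alpha$. Let $(p_j)$ be seminorms defining the topology of $E$. Let $\mathcal A$ be the countable family of finite intersections of the sets
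\[
\{\alpha:p_j(x_\alpha)\le m\}\quad\text{and}\quad\{\alpha:|h_\alpha|\le\tfrac12\text{ on }N\}\qquad(j,m\in\omega,\ N\in\Nn).
\]
Choose $\gamma<\omega_1$ lying in no countable member of $\mathcal A$. Then there is a strictly increasing sequence $(\alpha_k)$ which is eventually in each member of $\mathcal A$ containing $\gamma$. In particular $(x_{\alpha_k})$ is bounded, and we may assume that it is weakly Cauchy.

The sequence $y_k=x_{\alpha_{k+1}}-x_{\alpha_k}$ is weakly null. Take $N\in\Nn$ which contains infinitely many $y_k$ and on which $|h_\gamma|\le1/2$. Then $|h_{\alpha_{k+1}}|\le1/2$ on $N$ for large $k$, whereas $h_{\alpha_{k+1}}(y_k)=1$. This is a contradiction.

\emph{Step 2. The strong dual is separable.} By Step 1 the space $E_w$ is Lindel\"of, so its locally finite families are countable and it is an $\aleph_0$-space. By Proposition \ref{pDual} the space $E'_\mu$ is cosmic. Hence it is the image of a separable metrizable space under a continuous map \cite{Mich}. It suffices to show that this map is continuous for the strong topology. For that we only need to know that a null sequence $(f_n)$ in $E'_\mu$ is strongly null, a known consequence of the absence of $\ell_1$ (cf. \cite{Val}).

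Indeed, otherwise we may assume that $|f_n(x_n)|\ge\eps>0$ for a weakly Cauchy sequence $(x_n)$. Choose $m_n>n$ with $|f_{m_n}(x_n)|\le\eps/2$. Then $y_n=x_{m_n}-x_n$ is weakly null and $|f_{m_n}(y_n)|\ge\eps/2$. This contradicts $f_n\to0$ in $E'_\mu$.
\end{proof}

\end{document}
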